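\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\newword}[1]{\textbf{\textit{#1}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
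\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Coefficients for acyclic quivers]{Universal geometric coefficients for acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study universal geometric coefficients for the cluster algebra of an arbitrary acyclic quiver, tame or wild.
We prove the analog of the Null Tangle Property: the vectors attached to cluster variables and to isotropic Schur roots satisfy no mutation-invariant linear relation.
We then show that universal coefficients exist over $\Z$, $\Q$ and $\R$, and are positive, once coefficient specializations are required to respect the generic basis.
Over $\Z$ they are given by the initial variables and the indivisible Schur roots.
The construction over $\R$ rests on an extension of Kac's canonical decomposition to real dimension vectors, and it yields a complete simplicial fan refining the mutation fan.
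\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}

A cluster algebra of geometric type is determined by an $n\times n$ \newword{exchange matrix} $B$ and a list of \newword{coefficient rows}, with entries in a ring $R$ that we take to be $\Z$, $\Q$ or $\R$.
Reading \cite{universal} calls such a list \newword{universal} if its cluster algebra specializes in exactly one way to every other cluster algebra of geometric type with exchange matrix $B$.
This happens precisely when the rows form a basis with respect to the linear relations that survive all mutations, the \newword{$B$-coherent} relations.
Over a field, Zorn's Lemma supplies a basis but says nothing about its members.
Over $\Z$, there is no general existence theorem.

Explicit bases have been found in finite type and in rank $2$ \cite{ca4,universal}, in affine type \cite{uniaffine}, and for various marked surfaces \cite{unisurface,unitorus,unisphere,unidread}.
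For the four-punctured sphere, Barnard, Meehan, Reading and Viel \cite{unisphere} showed that the shear coordinates of arcs and closed curves are a basis over $\Z$ and $\Q$.
The main step was their independence, which is called the Null Tangle Property.
Over $\R$, they conjectured that one must add irrational rays.
Every matrix in these examples has a finite mutation class.
The aim of this paper is to carry the three parts of that picture (independence, an integral basis, and irrational rays) to all acyclic quivers, nearly all of which have infinite mutation classes.

Fix a quiver $Q$ on $[n]=\{1,\ldots,n\}$ with no oriented cycles, and let $b_{ij}$ be the number of arrows $j\to i$ minus the number of arrows $i\to j$.
Write $e_1,\ldots,e_n$ for the unit vectors, and set
\[\br{\alpha,\beta}=\sum_i\alpha_i\beta_i-\sum_{i\to j}\alpha_i\beta_j,
\qquad
\nu(\alpha)=\bigl(-\br{\alpha,e_1},\ldots,-\br{\alpha,e_n}\bigr).\]
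A dimension vector $\alpha$ is a \newword{Schur root} if a general complex representation of dimension $\alpha$ is indecomposable.
It is \newword{real} if $\br{\alpha,\alpha}=1$ and \newword{isotropic} if $\br{\alpha,\alpha}=0$.
The vectors $e_k$, together with the vectors $\nu(\alpha)$ for real Schur roots $\alpha$, are the $\g$-vectors of the cluster variables for $B^T$.
They play the part of arcs, while isotropic Schur roots play the part of closed curves.
Our first result is the Null Tangle Property in this setting.

\begin{theorem}\label{NTP}
For every acyclic quiver, there is no nontrivial $B$-coherent linear relation among $e_1,\ldots,e_n$ and the vectors $\nu(\alpha)$, where $\alpha$ ranges over the real and the isotropic Schur roots.
\end{theorem}

In wild type these vectors do not span, and the remaining Schur roots cannot simply be added.
Already for the quiver with three arrows $1\to2$, infinitely many of them lie in one $2$-dimensional cone of the mutation fan, and no integral basis is positive \cite[Section~9]{universal}.
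The reason is that a coefficient specialization is only asked to respect the cluster variables.
The cluster monomials are part of a larger basis, the \newword{generic basis} \cite{Dupont,GLS}, and we call a specialization \newword{strong} if it respects all of this basis (Definition~\ref{strong def}).
A list of coefficient rows is \newword{strongly universal} if it has exactly one strong specialization to every cluster algebra of geometric type with exchange matrix $B$.
With this notion the problem has a complete and uniform solution.

\begin{theorem}\label{main}
For every acyclic quiver, the following lists are strongly universal.
\begin{enumerate}
\item Over $\Z$ or $\Q$: the vectors $e_1,\ldots,e_n$ and $\nu(\alpha)$, where $\alpha$ ranges over the indivisible Schur roots.
\item Over $\R$: the vectors $e_1,\ldots,e_n$ and $\nu(\alpha)$, with one $\alpha$ chosen on each ray of indecomposable vectors.
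\end{enumerate}
In both cases, every vector in $R^n$ has nonnegative coordinates in the list.
\end{theorem}

For the quiver with three arrows $1\to2$, the list over $\Z$ consists of $e_1$, $e_2$ and the vectors $(-p,3p-q)$ for coprime $p,q\ge0$ with $p^2-3pq+q^2\le1$.

The indecomposable vectors in the second list are defined as follows.
The generic dimension $\ext(\alpha,\beta)$ of the space of extensions has a unique continuous, homogeneous extension to pairs of vectors in $\R^n_{\ge0}$ (Proposition~\ref{extend}).
A nonzero $\alpha\in\R^n_{\ge0}$ is \newword{indecomposable} if, whenever $\alpha=\gamma+\gamma'$ with $\gamma,\gamma'\in\R^n_{\ge0}$ and $\ext(\gamma,\gamma')=\ext(\gamma',\gamma)=0$, the vector $\gamma$ is a multiple of $\alpha$.
The following theorem extends the canonical decomposition of Kac \cite{Kac}, much as the ergodic decomposition of a measured lamination extends the splitting of a multicurve into components.

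\begin{theorem}\label{real Kac}
Every $\alpha\in\R^n_{\ge0}$ can be written as a sum $\alpha^1+\cdots+\alpha^r$ of pairwise non-proportional indecomposable vectors with $\ext(\alpha^i,\alpha^j)=0$ for all $i\ne j$.
The summands are unique up to order, and they are linearly independent.
\end{theorem}

We stress what is not proved.
Theorem~\ref{NTP} concerns Reading's original notion of coherence, but Theorem~\ref{main} concerns the smaller class of strong specializations.
It shows that the listed coefficients specialize to all others in the original sense, but in wild type they may also do so in ways that are not strong.
We do not decide whether every acyclic quiver has universal coefficients over $\Z$ in the original sense.

\begin{remark}\label{credit}
Our main tool is Schofield's theory of general representations \cite{Schofield}.
Its reading in terms of Newton polytopes is due to Fei \cite{FeiTrop,FeiComb}, and the treatment of vectors with negative entries follows \cite{IOTW}.
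That the canonical decomposition of an integer vector is governed by cones of stability conditions is known from work of Derksen and Weyman \cite{DW} and of Asai and Iyama \cite{AsaiIyama}, and the spanning half of Theorem~\ref{main}(1) is a restatement of such results.
What we add is independence, and the passage to irrational vectors.
For Dynkin and affine quivers, Theorem~\ref{NTP} is contained in \cite{universal,uniaffine}.
The Newton polytopes of $F$-polynomials in finite type are studied as Minkowski summands in \cite{JLS}, and Cao \cite{Cao} studies the extent to which one Newton polytope determines a cluster monomial.
The comparison of edges by size in Section~\ref{NTP sec} is modeled on the argument for shard polytopes in \cite{PPR}.
\end{remark}

Here is the plan of the paper.
Section~\ref{cluster sec} reduces universality to a statement about linear relations.
Section~\ref{poly sec} turns those relations into Minkowski relations among polytopes, and Section~\ref{real sec} develops the limiting convex bodies attached to real dimension vectors.
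Theorems~\ref{main} and~\ref{real Kac} are proved in Section~\ref{indep sec}, and Theorem~\ref{NTP} in Section~\ref{NTP sec}.
Section~\ref{fan sec} gives consequences for the mutation fan and states two open problems.

\section{Geometric cluster algebras}\label{cluster sec}

We use the definitions of \cite[Sections~2--4]{universal}.
An extended exchange matrix $\tB$ consists of $B$ and rows $b_i\in R^n$ indexed by a possibly infinite set $I$.
Its coefficients $y_j=\prod_{i\in I}u_i^{b_{ij}}$ lie in the tropical semifield $\PP$ of formal products $\prod_{i\in I}u_i^{a_i}$ with $a_i\in R$.
A \newword{coefficient specialization} $\A_R(\tB)\to\A_R(\tB')$ is a ring homomorphism that matches the initial cluster variables, restricts to a continuous $R$-linear map $\PP\to\PP'$, and matches the elements $y_{j;t}$ and $y_{j;t}\oplus1$ at every seed $t$.

For $a\in\R^n$, let $a^t$ be the row into which the coefficient row $a$ mutates at the seed~$t$.
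A finite formal sum $\sum w_ia_i$ is a \newword{$B$-coherent relation} if, for all $t$ and $k$,
\[\sum_iw_i(a_i^t)_k=0\qquad\text{and}\qquad\sum_iw_i\min\bigl((a_i^t)_k,0\bigr)=0.\]

For a dimension vector $\beta$ and a general representation $M$ of dimension $\beta$, put
\[F_\beta=\sum_\gamma\chi\bigl(\operatorname{Gr}_\gamma(M)\bigr)\,y^\gamma,\]
where $\operatorname{Gr}_\gamma(M)$ is the variety of subrepresentations of dimension $\gamma$.
The $F$-polynomials of the non-initial cluster variables are the $F_\beta$ for real Schur roots $\beta$ \cite{CK,DWZ}.
For a polynomial $F$, let $F[a]$ be the minimum of $a\cdot\gamma$ over the exponents $\gamma$ occurring in $F$, and let $F|_\PP=\prod_{i\in I}u_i^{F[b_i]}$.
The \newword{generic variable} of $\beta$ is
\[X_\beta=\frac{F_\beta(\hat y_1,\ldots,\hat y_n)}{F_\beta|_\PP}\prod_kx_k^{-\br{e_k,\beta}},
\qquad\text{where }\hat y_j=y_j\prod_ix_i^{b_{ij}}.\]
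The normalization is the one that gives the cluster variables when $\beta$ is a real Schur root \cite[Corollary~6.3]{ca4}.
The generic basis consists of the products of $X_\beta$ with monomials in the initial variables outside the support of $\beta$.

\begin{definition}\label{strong def}
A coefficient specialization is \newword{strong} if it sends each $X_\beta$ to the corresponding element $X'_\beta$, or equivalently, sends each $F_\beta|_\PP$ to $F_\beta|_{\PP'}$.
A finite formal sum $\sum w_ia_i$ is a \newword{strong relation} if $\sum w_ia_i=0$ in $\R^n$ and $\sum w_iF_\beta[a_i]=0$ for every dimension vector $\beta$.
\end{definition}

\begin{lemma}\label{coherent}
A formal sum $\sum w_ia_i$ is a $B$-coherent relation if and only if $\sum w_ia_i=0$ in $\R^n$ and $\sum w_iF_\beta[a_i]=0$ for every real Schur root $\beta$.
In particular, strong relations are $B$-coherent.
\end{lemma}

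\begin{proof}
Let $c^t_{ij}$ be the entries of the $C$-matrix at $t$, let $F_{i;t}$ be the $F$-polynomials, and let $t'=\mu_k(t)$.
Write $[x]_+=\max(x,0)$.
Evaluating \cite[Propositions~3.13 and~5.1]{ca4} tropically gives
\begin{align*}
a^t_k&=\sum_ic^t_{ik}a_i+\sum_ib^t_{ik}F_{i;t}[a],\\
F_{k;t}[a]+F_{k;t'}[a]&=\sum_i[-c^t_{ik}]_+a_i+\sum_i[-b^t_{ik}]_+F_{i;t}[a]+\min(a_k^t,0).
\end{align*}
Thus $a^t_k$ and $\min(a^t_k,0)$ are linear combinations of the coordinates of $a$ and the functions $F_{i;t}[a]$.
The converse follows from the second identity, by induction on the distance from $t$ to the initial seed.
\end{proof}

\begin{proposition}\label{basis}
The rows $(b_i:i\in I)$ are strongly universal over $R$ if and only if, for each $a\in R^n$, there is exactly one finitely supported family $(p_i)$ in $R$ such that $a-\sum p_ib_i$ is a strong relation.
\end{proposition}

\begin{proof}
Let $\tB'$ have rows $b'_k$, and let $v_k$ be the tropical variables of $\PP'$.
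By \cite[Section~3]{universal}, the continuous linear maps $\PP\to\PP'$ are the maps
\[\prod_iu_i^{a_i}\longmapsto\prod_kv_k^{\sum_ip_{ik}a_i},\]
where for each $k$ only finitely many $p_{ik}$ are nonzero.
As in \cite[Theorem~4.4]{universal}, such a map comes from a coefficient specialization exactly when each $b'_k-\sum_ip_{ik}b_i$ is $B$-coherent.
It sends $F_\beta|_\PP$ to $F_\beta|_{\PP'}$ exactly when $F_\beta[b'_k]=\sum_ip_{ik}F_\beta[b_i]$ for each $k$.
Now apply Lemma~\ref{coherent}.
\end{proof}

\section{General representations and polytopes}\label{poly sec}

For dimension vectors $\alpha$ and $\beta$, let $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ be the minimal dimensions of $\Hom(M,N)$ and $\Ext^1(M,N)$ over representations of dimensions $\alpha$ and~$\beta$.
Their difference is $\br{\alpha,\beta}$.
Write $\gamma\hookrightarrow\alpha$ if every representation of dimension $\alpha$ has a subrepresentation of dimension $\gamma$.
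These $\gamma$ are exactly the dimension vectors of the subrepresentations of a general representation.
We also put
\[\theta_\alpha(\gamma)=\br{\alpha,\gamma}-\br{\gamma,\alpha}\qquad\text{and}\qquad|\gamma|=\sum_i\gamma_i.\]
The first item below is from \cite{Kac}.
The others are Theorems 3.3, 5.4, 4.1 and 6.1 of~\cite{Schofield}.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item A general representation of dimension $\alpha$ is a direct sum of representations whose dimension vectors are fixed Schur roots $\alpha_j$, with $\ext(\alpha_i,\alpha_j)=0$ for $i\ne j$.
A general representation whose dimension is a Schur root has only scalar endomorphisms.
\item $\gamma\hookrightarrow\alpha$ if and only if $\ext(\gamma,\alpha-\gamma)=0$.
\item $\hom(\alpha,\beta)=\max_{\gamma\hookrightarrow\alpha}\br{\alpha-\gamma,\beta}=\max_{\gamma\hookrightarrow\beta}\br{\alpha,\gamma}$.
\item If $\alpha$ and $\beta$ are Schur roots and $\ext(\alpha,\beta)=0$, then $\hom(\beta,\alpha)\ext(\beta,\alpha)=0$.
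\item A nonzero $\alpha$ is a Schur root if and only if $\theta_\alpha(\gamma)<0$ for all $\gamma\hookrightarrow\alpha$ other than $0$ and $\alpha$.
\end{enumerate}
\end{theorem}

Let $P(\alpha)$ be the convex hull of $\{\gamma:\gamma\hookrightarrow\alpha\}$.
It is the Newton polytope of $F_\alpha$.
Indeed, suppose two subrepresentations $N,N'$ of a general representation have as their dimension the same vertex $\gamma$.
The dimensions of $N\cap N'$ and $N+N'$ average to $\gamma$, so $N=N'$, and $y^\gamma$ has coefficient $1$.

\begin{lemma}\label{support}
Each $a\in\R^n$ is uniquely $\nu(\alpha)+c$ with $\alpha,c\in\R^n_{\ge0}$ of disjoint supports.
The map $a\mapsto(\alpha,c)$ is continuous and homogeneous, and it preserves integrality.
If $a$ is integral and $M$ is any representation, then
\[\max_{N\subseteq M}\,(-a\cdot\dimv N)=\max_{N\subseteq M}\,\br{\alpha,\dimv N}.\]
In particular, $F_\beta[a]=-\hom(\alpha,\beta)$.
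\end{lemma}

\begin{proof}
The equations $c_k-\alpha_k=a_k-\sum_{i\to k}\alpha_i$ determine $\alpha_k$ and $c_k$ recursively, starting from the sources.
We have $-a\cdot\gamma=\br{\alpha,\gamma}-c\cdot\gamma$, so the left maximum is at most the right one.
Given $N$, let $N_0$ be its largest subrepresentation supported on the support of $\alpha$.
No representation of dimension $\alpha$ has a nonzero map to $N/N_0$, so $\br{\alpha,\dimv N/N_0}\le0$.
Hence $-a\cdot\dimv N_0=\br{\alpha,\dimv N_0}\ge\br{\alpha,\dimv N}$.
The last claim now follows from Theorem~\ref{quoted}(3).
\end{proof}

We will also use the lemma for the opposite quiver, where it reads as follows.
Every integral linear functional is of the form $\br{\,\cdot\,,\beta}-c$, with $\beta,c\in\Z^n_{\ge0}$ of disjoint supports and $c$ acting by the dot product, and
\begin{equation}\label{dual}
\max_{\gamma\in\alpha-P(\alpha)}\bigl(\br{\gamma,\beta}-c\cdot\gamma\bigr)=\hom(\alpha,\beta).
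\end{equation}

\begin{proposition}\label{extend}
The map $P$ extends uniquely to a continuous, positively homogeneous map from $\R^n_{\ge0}$ to compact convex sets, and $P(\alpha+\beta)\subseteq P(\alpha)+P(\beta)$.
The functions $\hom$ and $\ext$ extend to continuous nonnegative functions, sublinear in each variable, given by
\begin{equation}\label{hom real}
\hom(\alpha,\beta)=\br{\alpha,\beta}+\ext(\alpha,\beta)
=\max_{\gamma\in P(\alpha)}\br{\alpha-\gamma,\beta}=\max_{\gamma\in P(\beta)}\br{\alpha,\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta$ be an integral linear functional.
By Lemma~\ref{support}, the maximum of $\theta$ on $P(\alpha)$ is $\hom(\beta,\alpha)$ for some $\beta$ depending only on $\theta$, with $\|\beta\|\le C\|\theta\|$.
By Theorem~\ref{quoted}(3), this is a maximum of linear functions of $\alpha$ whose coefficients are bounded by $C'\|\theta\|$.
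So $P$ is homogeneous, subadditive, and Lipschitz for the Hausdorff metric.
The rest follows by continuity.
\end{proof}

By continuity, \eqref{dual} holds for real $\alpha$, and the formula $F_\beta[a]=-\hom(\alpha,\beta)$ holds for real $a$.
We write $\sum w_iP_i=0$, for convex sets $P_i$, when the corresponding combination of support functions vanishes.

\begin{proposition}\label{Minkowski}
Write $a_i=\nu(\alpha_i)+c_i$ as in Lemma~\ref{support}.
Then $\sum w_ia_i$ is a strong relation if and only if $\sum w_ic_i=0$ and $\sum w_iP(\alpha_i)=0$.
\end{proposition}

\begin{proof}
Suppose the relation is strong, so that $\sum w_i\hom(\alpha_i,\beta)=0$ for all $\beta$.
When $\beta$ is the dimension of the injective at $k$, we have $\hom(\alpha,\beta)=\alpha_k$.
Thus $\sum w_i\alpha_i=0$, and hence $\sum w_ic_i=0$.
Now \eqref{dual} gives $\sum w_iP(\alpha_i)=0$.
Conversely, the $k$th entry of $\alpha$ is the maximum of the $k$th coordinate on $P(\alpha)$.
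So $\sum w_iP(\alpha_i)=0$ implies $\sum w_i\alpha_i=0$, and then \eqref{hom real} gives $\sum w_i\hom(\alpha_i,\beta)=0$.
\end{proof}

\section{Real dimension vectors}\label{real sec}

All vectors called $\alpha$, $\beta$, $\gamma$ or $\delta$ in this section and the next lie in $\R^n_{\ge0}$.
Write $\alpha=\alpha^1\oplus\cdots\oplus\alpha^r$ if $\alpha=\sum\alpha^j$ and $P(\alpha)=\sum P(\alpha^j)$.
By \eqref{hom real}, both $\hom$ and $\ext$ are additive over such sums in each variable.
Moreover $P$ is then additive on the whole cone spanned by the $\alpha^j$.
To see this, take $0\le t_j\le1$ and note that equality must hold throughout
\[\textstyle P(\alpha)\subseteq P\bigl(\sum t_j\alpha^j\bigr)+P\bigl(\sum(1-t_j)\alpha^j\bigr)\subseteq\sum P(\alpha^j).\]
The decomposition in Theorem~\ref{quoted}(1) is a sum of this kind, because the polytope of subrepresentations of a direct sum is the Minkowski sum of those of the summands.

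A nonzero $\alpha$ is \newword{extreme} if $\alpha=\gamma\oplus\gamma'$ implies that $\gamma$ is a multiple of $\alpha$.
We will see in Section~\ref{indep sec} that the extreme vectors are the indecomposable ones.

\begin{lemma}\label{span}
Every $\alpha$ is a sum $\alpha^1\oplus\cdots\oplus\alpha^r$ of extreme vectors.
\end{lemma}

\begin{proof}
By Zorn's Lemma, there is a maximal convex cone $C\subseteq\R^n_{\ge0}$ that contains $\alpha$ and on which $P$ is additive.
It is closed and pointed, so it is generated by its extreme rays.
Suppose $\gamma\in C$ and $\gamma=\gamma'\oplus\gamma''$.
For any $\beta_1,\ldots,\beta_k\in C$ we have $\sum\beta_i+\gamma=\beta_1\oplus\cdots\oplus\beta_k\oplus\gamma'\oplus\gamma''$.
So $P$ is additive on the cone generated by $C$, $\gamma'$ and $\gamma''$, and maximality gives $\gamma',\gamma''\in C$.
Thus the extreme rays of $C$ consist of extreme vectors.
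\end{proof}

\begin{lemma}\label{approx}
Let $\alpha_m\to\alpha$ with each $\alpha_m$ rational.
Along a subsequence, we can write $\alpha_m=\alpha_m^1\oplus\cdots\oplus\alpha_m^n$, where each $\alpha_m^j$ is a nonnegative rational multiple of a Schur root and $\alpha_m^j\to\alpha^j$.
Then $\alpha=\alpha^1\oplus\cdots\oplus\alpha^n$.
If $\alpha$ is extreme, then some $\alpha^j$ is a positive multiple of $\alpha$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{quoted}(1) to an integral multiple of $\alpha_m$.
By Carath\'eodory's Theorem, $\alpha_m$ is a nonnegative combination of at most $n$ of the resulting Schur roots.
The summands are bounded, and $P$ is continuous.
\end{proof}

Call $\gamma$ a \newword{subvector} of $\alpha$ if $(\gamma,\alpha)$ is a limit of positive multiples of integral pairs $(\gamma_m,\alpha_m)$ with $\gamma_m\hookrightarrow\alpha_m$.
In that case,
\begin{equation}\label{sub}
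\ext(\gamma,\alpha-\gamma)=0,\qquad P(\gamma)\subseteq P(\alpha),\qquad\gamma+P(\alpha-\gamma)\subseteq P(\alpha).
\end{equation}
These hold for integral pairs, by Theorem~\ref{quoted}(2) and the definition of $\hookrightarrow$, and they are closed conditions.
If $\alpha_m\to\alpha$ is any rational sequence, then $P(\alpha)$ is the convex hull of the compact set of accumulation points of vertices of the $P(\alpha_m)$.
So each extreme point of $P(\alpha)$ is such an accumulation point, and in particular it is a subvector.

The next lemma is immediate for rational vectors.
The difficulty is that the vanishing of $\ext$ at an irrational pair need not persist at nearby rational pairs.

\begin{lemma}\label{split}
If $\ext(\gamma,\gamma')=0$, then $\gamma$ is a subvector of $\gamma+\gamma'$.
If $\ext(\alpha,\beta)=\ext(\beta,\alpha)=0$, then $\alpha+\beta=\alpha\oplus\beta$.
\end{lemma}

\begin{proof}
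Choose rational $\gamma_m\to\gamma$ and $\gamma'_m\to\gamma'$, so that $\ep_m=\ext(\gamma_m,\gamma'_m)\to0$.
Choose positive rationals $\eta_m\to0$ with $\ep_m/\eta_m\to0$.
Let $\pi$ be the dimension vector of the path algebra, so that $\br{\pi,\,\cdot\,}=|\cdot|$.
Put $\tilde\gamma_m=\gamma_m+\eta_m\pi$, and let $\delta_m$ be a vertex of $P(\gamma'_m)$ maximizing $\br{\tilde\gamma_m,\,\cdot\,}$.

Since $P(\delta_m)\subseteq P(\gamma'_m)$, the point $\delta_m$ also maximizes this functional on $P(\delta_m)$.
By \eqref{hom real}, this says that $\ext(\tilde\gamma_m,\delta_m)=0$.
Next, $\br{\tilde\gamma_m,\gamma'_m-\delta_m}\le0$ by the choice of $\delta_m$, while $\br{\gamma_m,\gamma'_m-\delta_m}\ge-\ep_m$ by \eqref{hom real}.
Subtracting gives $\eta_m|\gamma'_m-\delta_m|\le\ep_m$.
Thus $(\tilde\gamma_m,\delta_m)\to(\gamma,\gamma')$, and Theorem~\ref{quoted}(2) proves the first claim.

For the second, let $\gamma$ and $\delta$ be extreme points of $P(\alpha)$ and $P(\beta)$.
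By \eqref{hom real} and \eqref{sub},
\[\ext(\gamma,\beta-\delta)\le\ext(\alpha,\beta-\delta)\le\ext(\alpha,\beta)=0,\]
and likewise $\ext(\delta,\alpha-\gamma)=0$.
Also $\ext(\gamma,\alpha-\gamma)=\ext(\delta,\beta-\delta)=0$.
Sublinearity gives $\ext(\gamma+\delta,\alpha+\beta-\gamma-\delta)=0$, so $\gamma+\delta\in P(\alpha+\beta)$ by the first claim.
Hence $P(\alpha)+P(\beta)\subseteq P(\alpha+\beta)$.
\end{proof}

For a compact convex set $P$ and a linear functional $\theta$, write $P^\theta$ for the face on which $\theta$ is maximal.

\begin{proposition}\label{stable}
A nonzero $\alpha$ is extreme if and only if $P(\alpha)^{\theta_\alpha}$ is the segment $[0,\alpha]$.
The indivisible integral extreme vectors are the indivisible Schur roots, and every Schur root is a multiple of one of them.
\end{proposition}

\begin{proof}
Suppose the face is $[0,\alpha]$ and $\alpha=\gamma\oplus\gamma'$.
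Both $\gamma$ and $\gamma'$ lie in $P(\alpha)$, and their $\theta_\alpha$-values sum to $0$.
So both lie on the segment, and $\alpha$ is extreme.

For the converse, first let $\alpha$ be a Schur root, with general representation $M$, and let $N\subseteq M$ have dimension $\gamma$.
Since $M$ has only scalar endomorphisms, $\Hom(M/N,N)=0$.
Thus $\hom(\alpha-\gamma,\gamma)=0$.
Now let $\alpha$ be any extreme vector.
By Lemma~\ref{approx}, it is a limit of rational multiples of Schur roots.
So $\hom(\alpha-\gamma,\gamma)=0$ for every extreme point $\gamma$ of $P(\alpha)$.
With \eqref{sub}, this gives
\[\theta_\alpha(\gamma)=\br{\alpha-\gamma,\gamma}-\br{\gamma,\alpha-\gamma}
=-\ext(\alpha-\gamma,\gamma)-\hom(\gamma,\alpha-\gamma)\le0.\]
If equality holds, then $\alpha=\gamma\oplus(\alpha-\gamma)$ by Lemma~\ref{split}, so $\gamma\in[0,\alpha]$.

The last sentence of the proposition now follows from Theorem~\ref{quoted}(5).
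\end{proof}

\section{Independence}\label{indep sec}

Proposition~\ref{stable} attaches a segment to each extreme vector $\alpha$.
We now show that a parallel segment can occur in the same position in $P(\beta)$ only when $\alpha$ splits off from $\beta$.

\begin{proposition}\label{key}
Let $\alpha$ be extreme and let $\phi$ be a linear functional with $\phi(\alpha)=0$.
Suppose that $(P(\beta)^{\theta_\alpha})^\phi$ is a segment $[\gamma,\gamma+s\alpha]$ with $s>0$.
Then
\[\ext(\alpha,\beta-s\alpha)=\ext(\beta-s\alpha,\alpha)=0.\]
\end{proposition}

\begin{proof}
Put $\gamma_1=\gamma$, $\gamma_2=s\alpha$ and $\gamma_3=\beta-\gamma-s\alpha$.
We first approximate these by the factors of a filtration.

Consider the functionals $\theta^\pm=\theta_\alpha+\ep(\phi\pm\ep'|\cdot|)$ with $\ep,\ep'>0$.
If we let $\ep\to0$ and then $\ep'\to0$, the maximizers of $\theta^-$ and $\theta^+$ on $P(\beta)$ tend to $\gamma_1$ and $\gamma_1+\gamma_2$, respectively.
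So there are functionals $\theta^\pm_m$ of this form, and rational vectors $\beta_m\to\beta$, such that the maximizers of $\theta^\pm_m$ on $P(\beta_m)$ have the same limits.

Fix $m$, and let $M$ be a general representation whose dimension is an integral multiple $r\beta_m$.
Let $N^\pm$ be a smallest subrepresentation of $M$ maximizing $\theta^\pm_m$.
Then $\theta^\pm_m$ is positive on the nonzero quotients of $N^\pm$ and nonpositive on the subrepresentations of $M/N^\pm$.
Since $\theta^-_m\le\theta^+_m$ on dimension vectors, we get
\[\Hom(N^-,M/N^-)=\Hom(N^+,M/N^+)=\Hom(N^-,M/N^+)=0.\]
In particular $N^-\subseteq N^+$.
Let $r\gamma_{1,m}$, $r\gamma_{2,m}$ and $r\gamma_{3,m}$ be the dimensions of $N^-$, $N^+/N^-$ and $M/N^+$.
Then $\gamma_{i,m}\to\gamma_i$.
There are no nonzero maps from an earlier factor to a later one, so $\hom(\gamma_{i,m},\gamma_{j,m})=0$ and $\br{\gamma_{i,m},\gamma_{j,m}}\le0$ for $i<j$.
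On the other hand, Theorem~\ref{quoted}(2) gives
\[\br{\gamma_{1,m},\gamma_{2,m}+\gamma_{3,m}}\ge0\qquad\text{and}\qquad\br{\gamma_{1,m}+\gamma_{2,m},\gamma_{3,m}}\ge0.\]
Therefore
\begin{equation}\label{perp}
\hom(\gamma_{i,m},\gamma_{j,m})=\ext(\gamma_{i,m},\gamma_{j,m})=0\qquad\text{for }i<j.
\end{equation}

Apply Lemma~\ref{approx} to the three sequences, obtaining $\gamma_{i,m}=\bigoplus_l\gamma_{i,m}^l$ and $\gamma_i=\bigoplus_l\gamma_i^l$.
By additivity, \eqref{perp} holds for the summands, and these are multiples of Schur roots.
One of the sequences $\gamma_{2,m}^l$ tends to a positive multiple of $\alpha$.
We apply Theorem~\ref{quoted}(4) to this sequence and pass to the limit.
For every $l$, the result is
\begin{align*}
\hom(\gamma_1^l,\alpha)=\ext(\gamma_1^l,\alpha)&=0,&\hom(\alpha,\gamma_1^l)\ext(\alpha,\gamma_1^l)&=0,\\
\hom(\alpha,\gamma_3^l)=\ext(\alpha,\gamma_3^l)&=0,&\hom(\gamma_3^l,\alpha)\ext(\gamma_3^l,\alpha)&=0.
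\end{align*}

It remains to see which factor in each product vanishes.
Both $\gamma_1$ and $\gamma_1+\gamma_2$ are subvectors of $\beta$, and both maximize $\theta_\alpha$ on $P(\beta)$.
By \eqref{sub}, the points $\gamma_1-\gamma_1^l$ and $\gamma_1+\gamma_2+\gamma_3^l$ lie in $P(\beta)$.
Hence
\[\br{\alpha,\gamma_1^l}=\theta_\alpha(\gamma_1^l)\ge0\qquad\text{and}\qquad\br{\gamma_3^l,\alpha}=-\theta_\alpha(\gamma_3^l)\ge0.\]
So in each product, the first factor is at least the second, and the second must be zero.
Summing over $l$, and using $\beta-s\alpha=\gamma_1+\gamma_3$ and sublinearity, we obtain the proposition.
\end{proof}

\begin{theorem}\label{indep}
If $\alpha_1,\ldots,\alpha_r$ are pairwise non-proportional extreme vectors and $\sum w_iP(\alpha_i)=0$, then every $w_i$ is zero.
\end{theorem}

\begin{proof}
Put $\alpha=\alpha_1$, and project the faces $P(\alpha_i)^{\theta_\alpha}$ to $\R^n/\R\alpha$.
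A support function is differentiable almost everywhere, so almost every functional $\phi$ on this quotient has a unique maximizer on each projection.
For such a $\phi$, we have
\[(P(\alpha_i)^{\theta_\alpha})^\phi=[\gamma_i,\gamma_i+s_i\alpha]\qquad\text{for some }s_i\ge0.\]
Taking faces commutes with Minkowski sums and positive scaling, so $\sum w_is_i=0$.
By Proposition~\ref{stable}, $s_1=1$.
If $s_i>0$, then $\alpha_i=s_i\alpha\oplus(\alpha_i-s_i\alpha)$ by Proposition~\ref{key} and Lemma~\ref{split}.
Since $\alpha_i$ is extreme, this forces $i=1$.
Thus $w_1=0$, and the same argument applies to each index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real Kac}]
By Lemma~\ref{span}, we can write $\alpha=\alpha^1\oplus\cdots\oplus\alpha^r$ with pairwise non-proportional extreme summands.
Fix $i\ne j$ and choose $\phi$ as in the proof of Theorem~\ref{indep}, with $\alpha^i$ in the role of $\alpha_1$.
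The corresponding face of $P(\alpha^j)$ is a point, so that of $P(\alpha^i+\alpha^j)=P(\alpha^i)+P(\alpha^j)$ is a translate of $[0,\alpha^i]$.
Proposition~\ref{key} gives $\ext(\alpha^i,\alpha^j)=\ext(\alpha^j,\alpha^i)=0$.

It follows that a vector which is not extreme is not indecomposable.
The converse is Lemma~\ref{split}, so the two notions agree, and the desired decomposition exists.

Any decomposition as in the theorem is an $\oplus$-decomposition, by sublinearity and Lemma~\ref{split}.
So Theorem~\ref{indep} gives uniqueness.
Finally, $P$ is additive on the cone spanned by the summands.
A linear relation among them is therefore a relation among the sets $P(\alpha^j)$, and must be trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check the condition of Proposition~\ref{basis}.
Given $a\in R^n$, write $a=\nu(\alpha)+c$ as in Lemma~\ref{support}.
We can write $\alpha=\bigoplus p_j\alpha_j$, where the $\nu(\alpha_j)$ are in the list and the $p_j$ are nonnegative elements of $R$.
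Over $\Z$ and $\Q$ this follows from Theorem~\ref{quoted}(1) and Proposition~\ref{stable}, and over $\R$ from Lemma~\ref{span}.
By Proposition~\ref{Minkowski},
\begin{equation}\label{expansion}
a-\sum_jp_j\nu(\alpha_j)-\sum_kc_ke_k
\end{equation}
is a strong relation.
For uniqueness, consider a strong relation among vectors in the list.
By Proposition~\ref{Minkowski}, the coefficients of the $e_k$ vanish, and the other coefficients give a Minkowski relation among the sets $P(\alpha_j)$.
It is trivial by Theorem~\ref{indep}.
\end{proof}

\section{The Null Tangle Property}\label{NTP sec}

A $B$-coherent relation only constrains support functions on the $\g$-vector fan.
In wild type, the functional $\theta_\alpha$ used above may lie outside the closure of that fan, so we need a different way to find the segment $[0,\alpha]$.

We use three standard facts.
First, if $\K$ is the extension-closed abelian subcategory generated by an exceptional sequence of length $r$, then
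\[\K^\perp=\{N:\Hom(K,N)=\Ext^1(K,N)=0\text{ for all }K\in\K\}\]
contains a rigid representation with $n-r$ indecomposable summands, whose dimension vectors are linearly independent \cite{GL,SchofieldSemi}.
Second, every isotropic Schur root is the null root of such a subcategory $\K$, with $r=2$, that is equivalent to the representations of the Kronecker quiver \cite{PW}.

Third, let $\Delta$ be the closure of the set of positive multiples of the functionals $\br{\,\cdot\,,\beta}-c$, where $\beta$ is the dimension of a rigid representation and $c\in\Z^n_{\ge0}$ has support disjoint from that of $\beta$.
Up to sign and closure, this is the support of the $\g$-vector fan.
In that fan, each cone of dimension $n-1$ is a facet of two cones of dimension $n$ \cite{CK,universal}.

\begin{proof}[Proof of Theorem~\ref{NTP}]
Take a $B$-coherent relation among the given vectors, in which $\nu(\alpha_i)$ has coefficient $w_i$.
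By Lemmas~\ref{coherent} and~\ref{support}, $\sum w_i\hom(\alpha_i,\beta)=0$ for every real Schur root $\beta$.
By additivity, the same holds for the dimension of every rigid representation.
Injective representations give $\sum w_i\alpha_i=0$, so the coefficients of the $e_k$ vanish.
Put $P_i=\alpha_i-P(\alpha_i)$ and
\[\Psi(\theta)=\sum_iw_i\max_{\gamma\in P_i}\theta(\gamma).\]
By \eqref{dual}, $\Psi$ vanishes on $\Delta$.

Suppose the relation is nontrivial.
Discard the terms with $w_i=0$, and number the rest so that $|\alpha_1|$ is maximal.
Each $P_i$ is a lattice polytope in the box $0\le\gamma\le\alpha_i$, and $\alpha_1$ is indivisible.
So if $P_i$ has an edge parallel to $\alpha_1$, then $\alpha_1\le\alpha_i$, and hence $i=1$.
We will obtain a contradiction by showing that $w_1=0$.

\emph{Case 1: $\alpha_1$ is real.}
Let $\K$ be generated by the exceptional representation of dimension $\alpha_1$, and let $U\in\K^\perp$ be rigid with $n-1$ summands.
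Let $\beta$ be a generic positive combination of their dimension vectors, and let $\theta=\br{\,\cdot\,,\beta}$.
As $\beta$ varies, $\theta$ fills an open subset of the annihilator of $\alpha_1$.
So each face $P_i^\theta$ lies in a line parallel to $\alpha_1$, and it is a point if $i\ne1$.
Since $\hom(\alpha_1,\beta)=\br{\alpha_1,\beta}=0$, we have $P_1^\theta=[0,\alpha_1]$.
Near $\theta$, therefore, $\Psi(\theta')$ is a linear function plus $w_1[\theta'(\alpha_1)]_+$.
But a neighborhood of $\theta$ lies in $\Delta$, by the third fact above.
Thus $w_1=0$.

\emph{Case 2: $\alpha_1=\delta$ is isotropic.}
Let $\K$ be a Kronecker subcategory with null root $\delta$, and let $V$ be the plane spanned by its dimension vectors.
Let $U\in\K^\perp$ be rigid with $n-2$ summands, and choose $\beta$ and $\theta$ as before.
Now $\theta$ is generic in the annihilator of $V$, so each face $G_i=P_i^\theta$ is parallel to $V$.
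The derivative of $\Psi$ at $\theta$ in the direction $\theta'$ is
\[\psi(\theta')=\sum_iw_i\max_{\gamma\in G_i}\theta'(\gamma).\]
This function is linear along the annihilator of $V$.
It vanishes on that annihilator, which near $\theta$ is contained in $\Delta$.
So $\psi(\theta')$ depends only on $\theta'|_V$.

Let $E\in\K$ be exceptional.
Form the universal extension
\[0\to E\to\tilde E\to U'\to0,\]
with $U'$ a sum of summands of $U$, so that $\Ext^1(U,\tilde E)=0$.
Since $\Ext^1(E,E\oplus U)=0$, the representation $U\oplus\tilde E$ is rigid.
For small $\ep>0$, the vector $\beta+\ep\dimv E$ is a positive combination of the dimensions of its summands.
Hence $\psi(\br{\,\cdot\,,\dimv E})=0$.

The Euler form is nondegenerate on $V$, and the rays of the preprojective and preinjective objects of $\K$ approach the ray of $\delta$ from opposite sides.
Since $\psi$ has finitely many domains of linearity, it vanishes in a neighborhood of $\theta'=\br{\,\cdot\,,\delta}$.
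The kernel of $\theta'|_V$ is $\R\delta$, so $G_i^{\theta'}$ is a point for $i\ne1$.
Finally $\hom(\delta,\beta)=\br{\delta,\beta}=0$ and $\hom(\delta,\delta)=\br{\delta,\delta}=0$, so $G_1^{\theta'}=[0,\delta]$.
As in Case 1, $w_1=0$.
\end{proof}

Call an integer vector $\nu(\alpha)+c$ a \newword{lamination} if the canonical decomposition of $\alpha$ involves only real and isotropic Schur roots.
The following corollary uses Reading's original notion of specialization.

\begin{corollary}\label{lam}
Let $\tB$ have the vectors of Theorem~\ref{NTP} as its coefficient rows.
If every coefficient row of $\tB'$ is a lamination, then there is exactly one coefficient specialization from $\A_\Z(\tB)$ to $\A_\Z(\tB')$.
\end{corollary}

\begin{proof}
Existence comes from \eqref{expansion} and Lemma~\ref{coherent}, and uniqueness from Theorem~\ref{NTP}.
\end{proof}

Coherent relations are preserved by mutation.
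Thus Theorem~\ref{NTP} and Corollary~\ref{lam} transfer to every quiver that is mutation-equivalent to an acyclic one.

\section{The mutation fan}\label{fan sec}

Call a set of vectors from the list in Theorem~\ref{main}(2) \newword{compatible} if every function $F_\beta[\,\cdot\,]$ is linear on the cone that it spans.

\begin{proposition}\label{fan}
The cones spanned by compatible sets form a complete simplicial fan, and each of them is contained in a cone of the mutation fan $\F_B$.
\end{proposition}

\begin{proof}
A linear relation within a compatible set is strong, and hence trivial.
The vectors occurring in \eqref{expansion} are compatible, because a concave homogeneous function that is additive on a sum is linear on the cone spanned by its terms.
So the cones cover $\R^n$.
By the uniqueness of \eqref{expansion}, two cones meet in the cone spanned by their common generators.
By the proof of Lemma~\ref{coherent}, the functions $a_k^t$ and $\min(a_k^t,0)$ are linear on each cone.
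So the cone is sign-coherent at every seed, and \cite[Proposition~5.30]{universal} applies.
\end{proof}

Reading \cite{dominance} observed that decreasing the entries of an exchange matrix in absolute value often, but not always, preserves coherent relations.
For strong relations and acyclic quivers there are no exceptions.

\begin{proposition}\label{dominance}
Suppose $Q'$ is obtained from $Q$ by deleting arrows.
Then every strong relation among integer vectors for $Q$ is also a strong relation for $Q'$.
\end{proposition}

\begin{proof}
By Theorem~\ref{main}, it is enough to treat the relations \eqref{expansion}.
A general representation $M$ of $Q'$ is a representation of $Q$, with the same subrepresentations.
By Lemma~\ref{support} and a theorem of Crawley-Boevey \cite{CB}, for $a=\nu(\alpha)+c$ we have
\[\max_{N\subseteq M}\,(-a\cdot\dimv N)=\lim_{r\to\infty}\frac{\hom(r\alpha,M)}{r},\]
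where $\hom(r\alpha,M)$ is the dimension of $\Hom(X,M)$ for general $X$ of dimension $r\alpha$.
The left side is homogeneous in $a$.
If $\alpha=\sum\alpha_j$ is the canonical decomposition, then $\ext(r\alpha_i,r\alpha_j)=0$ for $i\ne j$, so $X$ is a direct sum of general representations of dimensions $r\alpha_j$.
Thus the right side is additive over the $\alpha_j$.
\end{proof}

We close with two problems.
The vectors of Theorem~\ref{main}(1) span in the sense of $B$-coherent relations.
Over $\Q$, they therefore contain a basis in the original sense, and by Theorem~\ref{NTP} this basis can be chosen to include all the $\g$-vectors and all the isotropic vectors.

\begin{question}
Can such a basis always be chosen so that it is also a basis over~$\Z$?
\end{question}

The proof of Theorem~\ref{NTP} depends on the edge $[0,\alpha]$ of $P(\alpha)$.
The polytope of a cluster variable need not have such an edge when $Q$ has oriented cycles.
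We nonetheless expect the conclusion to hold for cluster variables.

\begin{conjecture}
For every exchange matrix $B$, there is no nontrivial $B$-coherent relation among the $\g$-vectors of the cluster variables for $B^T$.
\end{conjecture}

\end{document}
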